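\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A submartingale inequality]{A short proof of the Ba\~nuelos--Os\c ekowski
inequality for submartingales and conformal martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and Os\c ekowski found the best constant in the estimate
$$\|Y\|_p\leq C_{p,d}\|X\|_p$$
for differentially subordinate nonnegative submartingales whose drifts are
compared with that of a Bessel process of dimension $d>1$. We give a short
proof of their theorem for all $p$ and $d$, including the sharpness and the
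failure of the estimate for $p\leq 2-d$. The sign of one mixed derivative
yields both the majorization and the concavity of the special function, and
the extremal processes are written in terms of a single Jacobi diffusion.
The sharp bound for conformal martingales in $\R^d$ follows.
\end{abstract}

\maketitle

\section{Introduction}

All processes in this paper have continuous paths and are adapted to a
filtration $(\mathcal F_t)_{t\geq0}$ on a probability space
$(\Omega,\mathcal F,\PP)$ satisfying the usual conditions. We write $[X,Y]$
for the quadratic covariation of two semimartingales, summed over the
coordinates in the vector-valued case, with $[X,X]_0=|X_0|^2$. As in
\cite{BW,W}, $Y$ is \emph{differentially subordinate} to $X$ when
$[X,X]-[Y,Y]$ is nonnegative and nondecreasing, that is, when
$|Y_0|\leq|X_0|$ and $\dd[Y,Y]\leq\dd[X,X]$. A martingale $X$ in $\R^d$ is
\emph{conformal} when $\dd[X^i,X^j]=\delta_{ij}\,\dd[X^1,X^1]$ for all $i,j$.
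For $0<p<\infty$ we put $\|X\|_p=\sup_{t\geq0}\|X_t\|_p$. In statements about
best constants, the probability space is allowed to vary.

The model for the results below is Burkholder's inequality \cite{B0}, in the
continuous-time form given by Wang \cite{W}.

\begin{theorem}
Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$. A martingale $Y$ which is
differentially subordinate to a martingale $X$ obeys the sharp bound
$\|Y\|_p\leq(p^*-1)\|X\|_p$.
\end{theorem}

Ba\~nuelos and Wang \cite{BW} applied this bound to the Beurling--Ahlfors
operator, and Ba\~nuelos and Janakiraman \cite{BJ} improved the outcome by
using the conformality of one of the martingales involved. (A proof of
Iwaniec's conjecture that this operator has norm $p^*-1$, by a different
method, appears in the recent preprint \cite{A}.) This raised the question of
best constants under conformality. In the plane it was studied by Borichev,
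Janakiraman and Volberg, in \cite{BJV1} for one conformal martingale and in
\cite{BJV2} for two.

\begin{theorem}[\cite{BJV2}]
Let $p\geq2$ and let $z_p$ be the largest zero in $(-1,1)$ of a nontrivial
solution of $((1-s^2)g')'+pg=0$ which is bounded near $1$. For conformal
martingales $X$, $Y$ in $\R^2$ on a planar Brownian filtration, with $Y$
differentially subordinate to $X$, one has the sharp bound
$$\|Y\|_p\leq\frac{1+z_p}{1-z_p}\|X\|_p.$$
\end{theorem}

Ba\~nuelos and Os\c ekowski \cite{BO} extended this to all exponents and
dimensions by passing to the moduli of the martingales. Fix a real number
$d>1$ and consider nonnegative submartingales with Doob--Meyer decompositions
$X=X_0+M+A$ and $Y=Y_0+N+B$, whose increasing parts $A$, $B$ satisfy
\begin{equation}\label{drift}
X\,\dd A\geq\frac{d-1}{2}\,\dd[X,X],\qquad
Y\,\dd B\leq\frac{d-1}{2}\,\dd[Y,Y].
\end{equation}
Let $g$ be the solution of
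\begin{equation}\label{ode}
(1-s^2)g''(s)-2(d-1)sg'(s)+p(d-1)g(s)=0
\end{equation}
which is analytic at $-1$ and has $g(-1)=-1$. We will see that for $p+d>2$
it has a smallest zero $z_0$ in $(-1,1)$. Put
$$C_{p,d}=\frac{1+z_0}{1-z_0}\quad\text{if }p\leq2,\qquad
C_{p,d}=\frac{1-z_0}{1+z_0}\quad\text{if }p>2.$$
Our aim is a short proof of the main theorem of \cite{BO}.

\begin{theorem}\label{main}
Let $d>1$ and $(2-d)_+<p<\infty$. If nonnegative submartingales $X$, $Y$
satisfy \eqref{drift} and $Y$ is differentially subordinate to $X$, then
\begin{equation}\label{ineq}
\|Y\|_p\leq C_{p,d}\|X\|_p.
\end{equation}
No smaller constant has this property. For $0<p\leq2-d$, no finite constant
has it.
\end{theorem}

\begin{cor}[\cite{BO}]\label{conf}
Let $d\geq2$ be an integer and $0<p<\infty$. Then \eqref{ineq} holds, and is
sharp, for conformal martingales $X$, $Y$ in $\R^d$ with $Y$ differentially
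subordinate to $X$.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know is the original one,
and we keep its framework, which is Burkholder's method \cite{B1}. The equation
\eqref{ode}, and the construction of a special function $U$ by gluing its
solution to $y^p-C_{p,d}^px^p$, come from \cite{BJV2} for $d=2$ and from
\cite{BO} in general. For $p\geq1$ our $U$ is exactly that of \cite{BO}. The
savings are in three places.

First, \cite{BO} checks the majorization and a list of differential
inequalities one by one, and for $p<1$ introduces an implicitly defined gluing
point. Here, for all $p$ at once, the majorization follows by integrating
$U_{xy}\leq0$, and the concavity follows from the same inequality, the
monotonicity of $U$ and Euler's identity. What we need to know about $g$,
including the existence of $z_0$, is read off from three divergence forms of
\eqref{ode}.

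Second, we do not mollify $U$. A shift of $(X,Y)$ away from the axes turns
$U(X,Y)$ into a local supermartingale, with no error terms.

Third, the extremals of \cite{BO} are two Bessel processes driven by opposite
Brownian motions. Their analysis there needs an approximation argument at the
boundary and the maximal inequalities of DeBlassie \cite{D} and Pedersen
\cite{P}. We use the same pair, but construct it directly in the time scale in
which its sum is a deterministic exponential, and these tools become
unnecessary. This is a time change in the spirit of Lamperti \cite{L}; a
similar link between Jacobi diffusions and \emph{independent} Bessel processes
is due to Warren and Yor \cite{WY}. For $p\leq2-d$ we give a single pair with
$\|X\|_p=1$ and $\|Y\|_p=\infty$.

Only textbook stochastic calculus \cite{KS,RY} is used in the proofs. In \S2 we
study the equation \eqref{ode}, in \S3 we prove Theorem \ref{main}, and in \S4
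we deduce Corollary \ref{conf}.

\section{A differential equation}

From now on we write
$$m=d-1>0,\qquad q=p+d-2=p+m-1,$$
and in this section we assume $q>0$. The function $g$ is the series
$\sum_{n\geq0}a_n(1+s)^n$, where
$$a_0=-1,\qquad 2(n+1)(n+m)a_{n+1}=\big(n(n-1)+2mn-pm\big)a_n.$$
It converges on $(-3,1)$, since either it terminates or $a_{n+1}/a_n\to1/2$.
Put $h(s)=pg(s)+(1-s)g'(s)$. On $(-1,1)$ we have
\begin{align}
\big[(1-s^2)^mg'\big]'&=-pm\,(1-s^2)^{m-1}g,\label{d1}\\
\big[(1-s^2)^{m+1}g''\big]'&=(2-p)m\,(1-s^2)^mg',\label{d2}\\
\big[(1+s)^m(1-s)^qh\big]'&=-pq\,(1+s)^m(1-s)^{q-1}g.\label{d3}
\end{align}
Indeed, \eqref{d1} is \eqref{ode} multiplied by $(1-s^2)^{m-1}$, \eqref{d2}
is the derivative of \eqref{ode} multiplied by $(1-s^2)^m$, and \eqref{d3} is
\eqref{ode} multiplied by $(1+s)^{m-1}(1-s)^q$.

\begin{lemma}\label{signs}
The function $g$ has a smallest zero $z_0$ in $(-1,1)$. On $(-1,z_0]$,
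$$g'>0,\qquad h>0,\qquad \sgn g''=\sgn(2-p).$$
Moreover, $C_{p,d}\geq1$.
\end{lemma}

\begin{proof}
The three expressions in square brackets vanish at $-1$. Integrating
\eqref{d1}, \eqref{d2} and \eqref{d3} in turn, we get the asserted signs at
every $s\in(-1,1)$ such that $g<0$ on $[-1,s)$.

Suppose that $g<0$ on all of $[-1,1)$. Then $g$ increases, so it is bounded,
and \eqref{d1} gives $g'(s)=O((1-s)^{-m})$ as $s\uparrow1$. The bracket in
\eqref{d3} is therefore $O((1-s)^q+(1-s)^p)$ and tends to $0$. This is absurd,
because it starts from $0$ and is strictly increasing. Hence $z_0$ exists.

Finally, \eqref{ode} gives $(1-z_0^2)g''(z_0)=2mz_0g'(z_0)$. Thus
$\sgn z_0=\sgn(2-p)$, and so $C_{p,d}\geq1$.
\end{proof}

For $x,y>0$ let $r=x+y$, $s=(y-x)/r$ and $W(x,y)=r^pg(s)$. Then
\begin{equation}\label{W1}
W_x=r^{p-1}\big(pg-(1+s)g'\big),\qquad W_y=r^{p-1}h.
\end{equation}
Since \eqref{ode} says that $m(pg-2sg')=-(1-s^2)g''$, we obtain
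\begin{align*}
\frac{W_x}{x}+\frac{W_y}{y}&=4r^{p-2}\,\frac{pg-2sg'}{1-s^2}
 =-\frac4m\,r^{p-2}g'',\\
W_{xy}&=r^{p-2}\big((p-1)(pg-2sg')-(1-s^2)g''\big)
 =-\frac qm\,r^{p-2}(1-s^2)g''.
\end{align*}
As $1-s^2=4xy/r^2$, these combine into
\begin{equation}\label{W2}
q\left(\frac{W_x}{x}+\frac{W_y}{y}\right)=\frac{(x+y)^2}{xy}\,W_{xy}
=-\frac{4q}{m}\,r^{p-2}g''(s).
\end{equation}

\section{Proof of Theorem \ref{main}}

We assume $q>0$ until the last proof of this section. Write $C=C_{p,d}$ and
$V(x,y)=y^p-C^px^p$, and define $U$ on $(0,\infty)^2$ by
$$U(x,y)=\begin{cases}
cW(x,y)&\text{if }p\leq2\text{ and }y<Cx,\\
-cW(y,x)&\text{if }p>2\text{ and }y>Cx,\\
V(x,y)&\text{otherwise.}
\end{cases}$$
In the first two lines the argument of $g$ runs over $(-1,z_0)$. On the ray
$y=Cx$ these expressions vanish, and applying $\partial_y-\partial_x$ to them
gives $2c(x+y)^{p-1}g'(z_0)$. The function $V$ also vanishes on the ray, and
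$V_y-V_x>0$. By homogeneity, there is therefore a constant $c>0$ for which $U$
is of class $C^1$, and we fix this value. On the ray, the second derivatives of
$U$ are understood to be those of $V$.

\begin{lemma}\label{propU}
On $(0,\infty)^2$ we have
\begin{equation}\label{key}
q\left(\frac{U_x}{x}+\frac{U_y}{y}\right)\leq\frac{(x+y)^2}{xy}\,U_{xy}\leq0.
\end{equation}
Furthermore, $U\geq V$, $U_x\leq0\leq U_y$, and $U(x,y)\leq0$ for $y\leq x$.
\end{lemma}

\begin{proof}
Where $U$ is defined through $W$, \eqref{key} follows from \eqref{W2} and the
sign of $g''$. Elsewhere $U_{xy}=0$ and
$y^{p-2}\leq(Cx)^{p-2}\leq C^px^{p-2}$, which again gives \eqref{key}.

By \eqref{key}, the continuous function $(U-V)_y=U_y-py^{p-1}$ is nonincreasing
in $x$. It vanishes on the ray $y=Cx$, so it is nonnegative above the ray and
nonpositive below it. Since $U-V$ vanishes on the ray, $U\geq V$ everywhere.

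We have just seen that $U_y\geq py^{p-1}$ on and above the ray. Below it, $U$
equals $V$ or $cW$, and $W_y>0$ there by \eqref{W1} and Lemma \ref{signs}. So
$U_y\geq0$, and then $U_x\leq0$ by \eqref{key}. Finally, for $y\leq x$ we have
$U(x,y)\leq U(x,Cx)=0$.
\end{proof}

\begin{lemma}\label{concave}
If $|\rho|\leq1$ and $0\leq\kappa\leq1$, then on $(0,\infty)^2$,
$$\mathcal L_{\rho,\kappa}U:=U_{xx}+2\rho U_{xy}+\kappa U_{yy}
+m\left(\frac{U_x}{x}+\kappa\frac{U_y}{y}\right)\leq0.$$
\end{lemma}

\begin{proof}
The functions $U_x$ and $U_y$ are homogeneous of degree $p-1$, so
$$xU_{xx}+yU_{xy}=(p-1)U_x,\qquad xU_{xy}+yU_{yy}=(p-1)U_y.$$
Eliminating $U_{xx}$ and $U_{yy}$, we find
$$\mathcal L_{\rho,\kappa}U=q\left(\frac{U_x}{x}+\kappa\frac{U_y}{y}\right)
-\frac{y^2-2\rho xy+\kappa x^2}{xy}\,U_{xy}.$$
Since $U_y\geq0$ and $U_{xy}\leq0$, this is largest when $\kappa=1$ and
$\rho=-1$. For these values it is nonpositive by \eqref{key}.
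\end{proof}

It\^o's formula applies to $U$ as it stands. Indeed, $U(x,y)=x^pu(y/x)$, where
$u=U(1,\cdot)$ has a locally Lipschitz derivative. For such a function of one
variable, It\^o's formula holds with any Borel version of $u''$, by the
It\^o--Tanaka and occupation times formulas \cite[VI.1.5, VI.1.6]{RY}. The
product rule then gives the usual formula for $U(\xi,\eta)$, for any strictly
positive semimartingales $\xi$, $\eta$.

\begin{proof}[Proof of \eqref{ineq}]
We may assume $\|X\|_p<\infty$. By differential subordination and the
Kunita--Watanabe inequality, $\dd[Y,Y]=\kappa\,\dd[X,X]$ and
$\dd[X,Y]=\rho\,\dd[X,X]$, with densities $0\leq\kappa\leq1$ and $|\rho|\leq1$.
Fix $\delta>0$ and put
$$F=(\delta^2+2\delta B)^{1/2},\qquad \xi=X+F,\qquad \eta=Y+\delta.$$
Then $\xi,\eta\geq\delta$ and $F\,\dd F=\delta\,\dd B$, so \eqref{drift} gives
$$\xi\,\dd(A+F)\geq\frac m2\,\dd[X,X]+\delta\,\dd B,\qquad
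\eta\,\dd B\leq\frac m2\,\dd[Y,Y]+\delta\,\dd B.$$
Since $U_x\leq0\leq U_y$, the finite variation part of $U(\xi,\eta)$ satisfies
\begin{multline*}
U_x\,\dd(A+F)+U_y\,\dd B+\tfrac12(U_{xx}+2\rho U_{xy}+\kappa U_{yy})\,\dd[X,X]\\
\leq\tfrac12\mathcal L_{\rho,\kappa}U\,\dd[X,X]
+\delta\left(\frac{U_x}{\xi}+\frac{U_y}{\eta}\right)\dd B\leq0,
\end{multline*}
by Lemma \ref{concave} and \eqref{key}. Thus $U(\xi,\eta)$ is a local
supermartingale.

Let $\tau_n=\inf\{t\geq0:X_t+Y_t+B_t\geq n\}$. On the event
$\{\tau_n>0\}\in\mathcal F_0$, the pair $(\xi,\eta)$ stays in a fixed compact
subset of $(0,\infty)^2$ up to time $\tau_n$. Hence, by Lemma \ref{propU} and
the bound $Y_0\leq X_0$,
$$\E\big[V(\xi_{\tau_n\wedge t},\eta_{\tau_n\wedge t});\,\tau_n>0\big]
\leq\E\big[U(X_0+\delta,Y_0+\delta);\,\tau_n>0\big]\leq0.$$
Letting $\delta\to0$, we get by bounded convergence
\begin{equation}\label{stopped}
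\E\big[Y_{\tau_n\wedge t}^p;\,\tau_n>0\big]\leq C^p\,\E X_{\tau_n\wedge t}^p.
\end{equation}

The process $X^p$ is a submartingale. For $p\geq1$ this is Jensen's inequality.
For $p<1$, the finite variation part of $(X+\delta)^p$ satisfies
$$p(X+\delta)^{p-2}\Big((X+\delta)\,\dd A+\frac{p-1}2\,\dd[X,X]\Big)
\geq\frac{pq}2(X+\delta)^{p-2}\,\dd[X,X]\geq0.$$
So $(X+\delta)^p$ is a nonnegative local submartingale. It is a true one, being
dominated by the submartingale $1+\delta+X$, and we let $\delta\to0$.
Consequently, the right-hand side of \eqref{stopped} is at most
$C^p\|X\|_p^p$. Fatou's lemma, as $n\to\infty$, gives \eqref{ineq}.
\end{proof}

\begin{proof}[Sharpness of \eqref{ineq}]
Consider the Jacobi diffusion
$$\dd Z=\sqrt{2(1-Z^2)}\,\dd\beta-2mZ\,\dd t,\qquad Z_0=0,$$
where $\beta$ is a Brownian motion. If the coefficients are extended outside
$[-1,1]$ by their values at $\pm1$, they are bounded and continuous, so a weak
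solution exists \cite[Theorem 5.4.22]{KS}. It stays in $[-1,1]$, because
outside this interval there is no noise and the drift points inward. Put
$$R_t=e^{mt}\,\frac{1-Z_t}2,\qquad S_t=e^{mt}\,\frac{1+Z_t}2.$$
These processes are nonnegative and bounded on bounded time intervals. They
start from $1/2$ and satisfy
\begin{equation}\label{RS}
\dd R=-\sqrt{2RS}\,\dd\beta+mS\,\dd t,\qquad
\dd S=\sqrt{2RS}\,\dd\beta+mR\,\dd t.
\end{equation}
Hence both $(R,S)$ and $(S,R)$, stopped at any stopping time, satisfy the
hypotheses of Theorem \ref{main}, with equalities in \eqref{drift}.

The diffusion $Z$ is nondegenerate in $(-1,1)$, so it visits any given point of
this interval with positive probability. By continuity of paths, there is a
rational $t_0\geq0$ such that the event $D=\{Z_{t_0}<z_0\}$ has positive
probability. Let
$$\tau=\inf\{t\geq t_0:Z_t\geq z_0\},\qquad
H_t=-e^{pm(\tau\wedge t)}g(Z_{\tau\wedge t})1_D\quad(t\geq t_0).$$
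Since $g$ is smooth in a neighborhood of $[-1,z_0]$, It\^o's formula and
\eqref{ode} show that $H$ is a nonnegative martingale. Its mean $\mu$ is
positive. If $\E e^{pm\tau}$ were finite, then $g(z_0)=0$ and dominated
convergence would give $\mu=0$. Therefore
\begin{equation}\label{blowup}
\E(R_{\tau\wedge n}+S_{\tau\wedge n})^p=\E e^{pm(\tau\wedge n)}\to\infty
\qquad\text{as }n\to\infty.
\end{equation}

Let $\gamma=(1+z_0)/(1-z_0)$. There is a constant $K$ such that
$$\left|\Big(\frac{1+s}2\Big)^p-\gamma^p\Big(\frac{1-s}2\Big)^p\right|
\leq K|g(s)|\qquad\text{for }s\in[-1,z_0],$$
because the left-hand side vanishes at $z_0$, which is the only zero of $g$ in
this interval and is simple. Thus
$|S^p_{\tau\wedge t}-\gamma^pR^p_{\tau\wedge t}|\leq KH_t$ on $D$ for
$t\geq t_0$. Outside $D$, or for $t<t_0$, we have $\tau\wedge t\leq t_0$. So
for all $t\geq0$,
$$\E\big|S^p_{\tau\wedge t}-\gamma^pR^p_{\tau\wedge t}\big|
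\leq K\mu+(1+\gamma^p)e^{pmt_0}.$$
Let $R^{(n)}$ and $S^{(n)}$ be the processes stopped at $\tau\wedge n$. The last
bound gives
$$\|S^{(n)}\|_p^p=\gamma^p\|R^{(n)}\|_p^p+O(1).$$
Both norms are finite, and by \eqref{blowup} they tend to infinity. Hence
$\|S^{(n)}\|_p/\|R^{(n)}\|_p\to\gamma$. For $p\leq2$ we have $C=\gamma$ and take
$(X,Y)=(R^{(n)},S^{(n)})$. For $p>2$ we have $C=1/\gamma$ and take
$(X,Y)=(S^{(n)},R^{(n)})$.
\end{proof}

\begin{proof}[Failure of \eqref{ineq} for $0<p\leq2-d$]
Let $X$ be a Bessel process of dimension $2-p\in[d,2)$, started at $1$ and
stopped at its first zero $\tau$, which is almost surely finite
\cite[Chapter XI, \S1]{RY}:
$$X_t=1+\beta_{\tau\wedge t}+\frac{1-p}2\int_0^{\tau\wedge t}\frac{\dd s}{X_s}.$$
Let $Y_t=|\beta'_{\tau\wedge t}|$, where $\beta'$ is an independent Brownian
motion started at $0$. Then $Y$ is differentially subordinate to $X$. The
condition \eqref{drift} holds because $1-p\geq d-1$ and, by Tanaka's formula,
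$Y\,\dd B=0$.

The scale function of $X$ is $x^p$. Thus $X^p$ is a nonnegative local
martingale, so $\|X\|_p=1$, and $X$ reaches a level $\lambda\geq1$ with
probability $\lambda^{-p}$. Choose $a>0$ with $\PP(\tau>a)>0$. The strong Markov
property and Brownian scaling give
$$\PP(\tau>a\lambda^2)\geq\lambda^{-p}\,\PP(\tau>a),\qquad\lambda\geq1,$$
and so $\E\tau^{p/2}=\infty$. By independence,
$\E Y_t^p=\E|\beta_1'|^p\cdot\E(\tau\wedge t)^{p/2}\to\infty$. Hence
$\|Y\|_p=\infty$, and Theorem \ref{main} is proved.
\end{proof}

\section{Conformal martingales in $\R^d$}

To deduce Corollary \ref{conf} we pass from a conformal martingale to its
modulus, and back by the classical skew product. Here $d\geq2$ is an integer,
so $q>0$ for all $p>0$.

\begin{proof}[Proof of Corollary \ref{conf}]
A conformal martingale $X$ is a Brownian motion in $\R^d$ run with the clock
$([X,X]-[X,X]_0)/d$. Its modulus is a $d$-dimensional Bessel process run with
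the same clock. Hence the submartingales $|X|$, $|Y|$ satisfy \eqref{drift}
with equalities and inherit the differential subordination, and Theorem
\ref{main} gives the estimate.

For the sharpness, let $T$ be either of the bounded processes $R^{(n)}$,
$S^{(n)}$. Write $M$ for its martingale part and $\dd[T,T]=\sigma^2\dd t$. By
\eqref{RS}, $\sigma\geq0$ is the same for both choices. Before $T$ hits zero,
$\log T$ is bounded above and has drift $(m-1)\sigma^2/(2T^2)\geq0$. It
therefore cannot tend to $-\infty$, and $T$ stays positive. Take an independent
Brownian motion $b$ in $\R^d$, and let $\Theta$ be the time-changed Brownian
motion on the unit sphere given by
$$\dd\Theta=\frac\sigma T\,(I-\Theta\Theta^{\top})\,\dd b
-\frac{m\sigma^2}{2T^2}\,\Theta\,\dd t,\qquad
\Theta_0=d^{-1/2}(1,\dots,1)^{\top}.$$
Since $T$ has drift $m\sigma^2/(2T)$, the product rule yields
$$\dd(T\Theta)=\Theta\,\dd M+\sigma(I-\Theta\Theta^{\top})\,\dd b,$$
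and the covariation matrix of $T\Theta$ is $\sigma^2I\,\dd t$. So $T\Theta$ is
a bounded conformal martingale with modulus $T$. The two martingales obtained
from $R^{(n)}$ and $S^{(n)}$ are differentially subordinate to each other, and
by \S3 the ratio of their norms, taken in the appropriate order, tends to
$C_{p,d}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher
integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors
transform}, preprint (2026), arXiv:2609.28311.

\bibitem{BJ} R. Ba\~nuelos and P. Janakiraman, \emph{$L^p$-bounds for the
Beurling--Ahlfors transform}, Trans. Amer. Math. Soc. \textbf{360} (2008),
3603--3612.

\bibitem{BO} R. Ba\~nuelos and A. Os\c ekowski, \emph{Burkholder inequalities
for submartingales, Bessel processes and conformal martingales}, Amer. J. Math.
\textbf{135} (2013); arXiv:1112.0551.

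\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for
martingales with applications to the Beurling--Ahlfors and Riesz transforms},
Duke Math. J. \textbf{80} (1995), 575--600.

\bibitem{BJV1} A. Borichev, P. Janakiraman and A. Volberg, \emph{Subordination
by conformal martingales in $L^p$ and zeros of Laguerre polynomials}, Duke
Math. J. \textbf{162} (2013); arXiv:1012.0943.

\bibitem{BJV2} A. Borichev, P. Janakiraman and A. Volberg, \emph{On Burkholder
function for orthogonal martingales and zeros of Legendre polynomials}, Amer.
J. Math. \textbf{135} (2013); arXiv:1002.2314.

\bibitem{B0} D. L. Burkholder, \emph{Boundary value problems and sharp
inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984),
647--702.

\bibitem{B1} D. L. Burkholder, \emph{Explorations in martingale theory and its
applications}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture
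Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{D} R. D. DeBlassie, \emph{Stopping times of Bessel processes}, Ann.
Probab. \textbf{15} (1987), 1044--1051.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{L} J. Lamperti, \emph{Semi-stable Markov processes. I}, Z. Wahrsch.
Verw. Gebiete \textbf{22} (1972), 205--225.

\bibitem{P} J. L. Pedersen, \emph{Best bounds in Doob's maximal inequality for
Bessel processes}, J. Multivariate Anal. \textbf{75} (2000), 36--46.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{W} G. Wang, \emph{Differential subordination and strong differential
subordination for continuous-time martingales and related sharp inequalities},
Ann. Probab. \textbf{23} (1995), 522--551.

\bibitem{WY} J. Warren and M. Yor, \emph{The Brownian burglar: conditioning
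Brownian motion by its local time process}, S\'eminaire de Probabilit\'es
XXXII, Lecture Notes in Math. 1686, Springer, 1998, 328--342.

\end{thebibliography}
\end{document}
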